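# Sum rules for fused lattice models of every rank, with periodic and open boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zinn-Justin found a Schur function sum rule for the periodic spin-$\ell/2$ loop model at its combinatorial point. We extend it to $U_q(\mathfrak{sl}_k)$, for every $k$ and every fusion level $\ell$, and to both periodic and open boundaries. One determinant covers all cases. We also prove that the eigenvalue is algebraically simple and determine the degree of the eigenvector.

## 1. Results

Fix $k\ge2$ and $\ell,m\ge1$. Put
$$h=k+\ell,\qquad N=km,\qquad d=d_m=\ell k\binom m2 .$$
Let $Y$ be the partition of $d$ in which each of $(m-1)\ell,\dots,\ell,0$ occurs $k$ times.

### 1.1 Previous results

- For $k=2$, $\ell=1$, the multi-parameter sum rule is due to Di Francesco and Zinn-Justin [DZ1] in the periodic case, and to Di Francesco [D1] in the open case.
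- For $\ell=1$ and all $k$, the periodic sum is the Schur function $s_Y$ [DZ2, SU]. The open sum is a symplectic character [D2].
- For $k=2$ and all $\ell$, Zinn-Justin [Z] showed that the periodic sum is $s_Y$, assuming a conjecture on the degree. Fonseca and Zinn-Justin [FZ] proved that conjecture. Simplicity of the eigenvalue is stated in [Z], with the calculation omitted.

The conclusion of [Z] proposes two extensions: fused models of higher rank, and fused models with open boundaries. We treat both. To my knowledge, the periodic sum rule below is new whenever $k\ge3$ and $\ell\ge2$. The open sum rule is new for every $\ell\ge2$, even when $k=2$.

### 1.2 The model

Let $U=U_q(\mathfrak{gl}_n)$ over $\mathbb C(q)$, with $n=k$ unless stated otherwise. We use
$$\Delta E=E\otimes1+K\otimes E,\qquad \Delta F=F\otimes K^{-1}+1\otimes F,\qquad [r]=\frac{q^r-q^{-r}}{q-q^{-1}} .$$
The symmetric power $S^r$ has basis $x^a$, where $a\in\mathbb N^n$ and $\sum_b a_b=r$. The action is
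$$E_bx^a=[a_{b+1}]x^{a+\epsilon_b-\epsilon_{b+1}},\quad F_bx^a=[a_b]x^{a-\epsilon_b+\epsilon_{b+1}},\quad K_bx^a=q^{a_b-a_{b+1}}x^a .$$
We call the indices $b$ colours and read them modulo $n$. The same formulas define the affine generators $K_0$ and $E_0$, except that $E_0$ carries a factor $z_i$ on site $i$.

Put $V=S^1$ and $W=S^\ell$. Let $P_j$ project $W\otimes W$ onto its summand of highest weight $(\ell+j,\ell-j)$. The fused R-matrix is
$$\check R(z,w)=\sum_{j=0}^{\ell}\ \prod_{r=1}^j\frac{w-q^{2r}z}{z-q^{2r}w}\ P_j .\tag{1}$$

"Invariant" means $U_q(\mathfrak{sl}_n)$-invariant. Let $\omega\in W^{\otimes k}$ be the invariant vector with coefficient 1 on $x_1^\ell\otimes\dots\otimes x_k^\ell$. It is the $\ell$-th power of the quantum determinant, so its entries lie in $\mathbb Z[q^{\pm1}]$. Let $\omega^*$ be the invariant covector with $\omega^*(\omega)=1$, and put $v=(\omega^*)^{\otimes m}$.

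The transfer matrix on $W^{\otimes N}$ is
$$T_c(t)=\frac1{\dim_qW}\operatorname{tr}_q\Big(\check R_N(c/t,z_N)\cdots\check R_1(c/t,z_1)\,\check R_1(z_1,t)\cdots\check R_N(z_N,t)\Big).\tag{2}$$
Here $\check R_i$ acts on factors $i,i+1$ of $W^{\otimes(N+1)}$, and the quantum trace is over the last factor.

For $c=1$ this is the quantum-group-invariant **open** transfer matrix. For $c=0$ the returning R-matrices are constant braidings, and the returning strand can be pulled across an invariant vector. So on invariant vectors $T_0$ is, up to a constant, the usual twisted **periodic** transfer matrix. This way of passing from open to periodic boundaries is taken from [D2].

Fix $q_0$ such that $q_0^2$ is a primitive $h$-th root of unity. Call a vector or matrix *integral* if its entries are regular at $q_0$. A *unit* is a scalar that is regular and nonzero there. Let $\mathcal H$ be the space of values at $q_0$ of the integral invariant vectors in $W^{\otimes N}$. By Lemma 1 below, $T_c(t)$ and $v$ specialize to $\mathcal H$.

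For $k=2$ and $q_0=-e^{\pm i\pi/h}$, the space $\mathcal H$ is the space of fused link patterns of [Z]. With the sites numbered in reverse, $T_0$ is the transfer matrix of [Z] and $v$ is the covector $\langle0|$.

### 1.3 The theorem

The *degree* of a Laurent polynomial is the largest total degree of its monomials. Its *top part* is its homogeneous component of that degree. Leading terms refer to the lexicographic order with $z_1>z_2>\cdots$.

**Theorem.** *Let $q=q_0$ and $c\in\{0,1\}$.*

**(a)** *For generic $z$ and $t$, the number 1 is an algebraically simple eigenvalue of $T_c(t)$ on $\mathcal H$, with left eigenvector $v$.*

**(b)** *The right eigenvector $\Psi_c(z)$ is independent of $t$ and can be normalized as follows. The entries of $\Psi_0$ are coprime homogeneous polynomials of degree $d$, and its leading term is $z^Y\omega^{\otimes m}$. The entries of $\Psi_1$ are coprime Laurent polynomials, and its top part is $\Psi_0$.*

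**(c) Sum rule.** *With $y_i=z_i+c/z_i$,*
$$v(\Psi_c)=Z_c:=\frac{\det\Big((z_i^h+c^hz_i^{-h})^a\,y_i^{\,b}\Big)}{\prod_{i<j}(y_i-y_j)} .$$
*Rows are indexed by $1\le i\le N$. Columns are indexed by $0\le a<m$ and $0\le b<k$, in decreasing order of $ah+b$. In particular, $Z_0=s_Y(z_1,\dots,z_N)$.*

**(d)** *The coefficient of $(x_k^\ell)^{\otimes m}\otimes\dots\otimes(x_1^\ell)^{\otimes m}$ in $\Psi_0$ is*
$$(-q)^{\ell\binom k2\binom{m+1}2}\ {\prod_{i<j}}'\ \prod_{r=1}^\ell(z_i-q^{2r}z_j),$$
*where the primed product runs over pairs of sites carrying the same colour.*

For $\ell=1$, column operations turn $Z_1$ into the symplectic character indexed by $Y$. This does not persist under fusion. For example, when $k=\ell=m=2$,
$$Z_1=s_{22}(y)+4s_{11}(y)-4s_2(y)+16 .$$
At $z_i=1$ this equals 272, whereas the symplectic character equals 308.

**Method.** We start from a constant solution of the exchange relations with $N$ colours and move it into $k$ colours. We then characterize the result by one equation, $B^{\ell+1}\Psi=0$. This is a boundary version of the quantized conformal block condition of Mukhin and Varchenko [MV]. At $q=1$ the vector is a power of a level-one block, as in [RV]. The use of symmetry and wheel conditions follows [DZ1, Z], and the exponent condition in Lemma 8 is the admissibility condition of [FJMM].

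## 2. Preliminaries

We use the following standard facts. See [CP, J, DGZ] for (F1)–(F3) and [Zh] for (F4). We write $V_\lambda$ for the irreducible module of highest weight $\lambda$.

**(F1) Braiding.** The vector $\sigma(\xi\otimes\eta)$ equals $q^{(\operatorname{wt}\xi,\operatorname{wt}\eta)}\eta\otimes\xi$ plus terms in which $\xi$ is lowered and $\eta$ is raised. The maps $\sigma^{\pm1}$ are integral on tensor products of symmetric powers. The double braiding $\sigma^2$ acts on $V_{\lambda+\epsilon_b}\subset V_\lambda\otimes V$ by $q^{2(\lambda_b+1-b)}$. With $\hat\sigma=(-q)^\ell\sigma_{W,W}$, we have $\check R(z,0)=\hat\sigma$ and $\check R(0,w)=\hat\sigma^{-1}$.

**(F2) Yang–Baxter relations.** Let $s_i$ exchange $z_i$ and $z_{i+1}$. Call an operator $A(z)$ *covariant* if, for all $i$,
$$\check R_i(z_i,z_{i+1})A(z)=A(s_iz)\check R_i(z_i,z_{i+1}).$$
Put $L(u)=\sigma-u\sigma^{-1}$. Carrying a factor $V$ rightwards through the sites by the maps $L(uz_i)$ is covariant. So is carrying it leftwards by the maps $L(u/z_i)$. The $T_0(t)$ commute with one another.

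**(F3) Casimirs.** The operator $C^A_M=\operatorname{tr}_q^A(\sigma_{M,A}^{-2})$ acts on $V_\lambda\subset M$ by the character of $A$ evaluated at
$$\xi_b=q^{2b-2\lambda_b-k-1}\qquad(1\le b\le k).$$
The $A$-loop may be closed on either side. We write $C=C^V$.

**(F4) Howe duality.** The space $\bigoplus S^{r_1}\otimes\dots\otimes S^{r_N}$ carries an action of $U_q(\mathfrak{gl}_N)$ commuting with $U$. Its generators $e_i,f_i$ are integral and move one box between factors $i$ and $i+1$. The space decomposes as $\bigoplus_\lambda V^{(n)}_\lambda\otimes V_\lambda^{(N)}$, over partitions with at most $\min(n,N)$ rows.

By (F4), on $W\otimes W$ we have
$$f^re^r=\sum_{j\ge r}\frac{[j+r]!}{[j-r]!}P_j .$$
Moreover, $\omega$ spans the common kernel of the $e_i$ in $W^{\otimes k}$, and both $\omega$ and $\omega^*$ are fixed by every $\check R_i$.

For $1\le p<k$, Pieri's rule gives
$$W\otimes V_{(\ell^p)}=\bigoplus_{a=0}^\ell V_{\lambda(p,a)},\qquad\lambda(p,a)=(\ell+a,\ell^{p-1},\ell-a).$$
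By (F3),
$$C(\lambda(p,a))-C(\lambda(p,0))=q^{p+1-k-2\ell}(q-q^{-1})^2[a][a+p].\tag{3}$$
This is a unit for $1\le a\le\ell$, because $a+p<h$.

Finally, for $A\in\operatorname{End}W$,
$$\omega^*\big((A\otimes1)\omega\big)=\operatorname{tr}_q(A)/\dim_qW.\tag{4}$$
Indeed, the partial quantum trace of $\omega\omega^*$ over the last $k-1$ factors is a scalar.

**Lemma 1.** *The covector $\omega^*$ is integral, and*
$$\check R(z,w)=1+\sum_{r=1}^\ell\frac{(-q)^r(z-w)}{z-q^{2r}w}\,\frac{f^re^r}{[r]!^2}.\tag{5}$$
*On $\mathcal H$ we have $v\check R_i=v$ and $vT_c(t)=v$.*

*Proof.* Put $z/w=q^{2u}$. On the image of $P_j$, the left side of (5) is $\prod_{s=1}^{j}[s+u]/[s-u]$. The $r$-th term on the right, for $r\le j$, is
$$(-1)^r\frac{[u]}{[u-r]}\,\frac{[j+r]!}{[r]!^2\,[j-r]!}.$$
The residues at $u=r$ agree. Both sides are finite at $z/w=0,\infty$ and equal 1 at $z=w$. This proves (5).

Let $C_{p+1}$ be the Casimir on the last $p+1$ factors of $W^{\otimes k}$. Then
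$$\omega\omega^*=\prod_{p=1}^{k-1}\prod_{a=1}^\ell\frac{C_{p+1}-C(\lambda(p,a))}{C(\lambda(p,0))-C(\lambda(p,a))}.$$
This is integral by (3). Since $\omega$ has an entry equal to 1, $\omega^*$ is integral.

Now let $\psi$ and $\phi$ be an integral invariant vector and covector on $M_1\otimes S^{\ell+1}\otimes M_2$, where the $M_i$ are tensor products of symmetric powers. Take the left quantum trace of $\psi\phi$ over $M_1$ and the right quantum trace over $M_2$. The result is an integral scalar on $S^{\ell+1}$. So $\phi(\psi)$ is an integral multiple of $\dim_qS^{\ell+1}=\binom h{k-1}_q$, which vanishes at $q_0$.

For an integral invariant $\psi\in W^{\otimes N}$ and $r\ge1$, apply this to the covector $vf_i$ and the vector $f_i^{r-1}e_i^r\psi$. By (5) we get $v\check R_i=v$ on $\mathcal H$. The same identity in size $m+1$, together with (4), gives $vT_c=v$. ∎

## 3. A boundary version of $E_0$

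In Sections 3 and 4, $q$ is an indeterminate.

**Lemma 2.** *For every $n\ge2$ there is an operator $B=\sum_i(z_iB_i^++z_i^{-1}B_i^-)$ on $W^{\otimes N}$, with the $B_i^\pm$ integral and independent of $z$, such that:*

1. *$B$ is covariant, has weight $\epsilon_n-\epsilon_1$, and is unchanged by $z_1\mapsto1/z_1$. Its top part is $K_0^{-1}E_0$.*
2. *If $n=k$ and $\psi$ is a constant invariant vector, then $B^{\ell+1}\psi$ is unchanged by $z_N\mapsto q^{-2h}/z_N$.*

*Proof.* On $W^{\otimes N}\otimes V$, define $J$ and $\mathcal B_N$ by
$$L_N(uz_N)\cdots L_1(uz_1)\,L_1(u/z_1)\cdots L_N(u/z_N)=\big(1-u\mathcal B_N+O(u^2)\big)J .$$
Thus $J=\sigma^2_{W^{\otimes N},V}$. The operator $\mathcal B_N$ is $U$-linear, and it is covariant by (F2). Let $G=\sigma^{-2}$ act on the last site and $V$. Expanding the two outer factors gives
$$\mathcal B_N=\sigma\mathcal B_{N-1}\sigma^{-1}+z_NG+z_N^{-1}JGJ^{-1}.\tag{6}$$
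In particular, $\mathcal B_1=(z_1+z_1^{-1})G$. So every $\mathcal B_N$ is unchanged by $z_1\mapsto1/z_1$.

Write $\langle A\rangle=(1\otimes x_1^*)A(1\otimes x_n)$. By the triangularity in (F1),
$$\langle\sigma\mathcal B_{N-1}\sigma^{-1}\rangle=\langle\mathcal B_{N-1}\rangle\otimes K_0^{-1}.$$

To compute $\langle G\rangle$, let $\pi:W\otimes V\to S^{\ell+1}$ and $\pi':S^{\ell+1}\to W\otimes V$ be the $U$-maps with $\pi(x_1^\ell\otimes x_1)=x_1^{\ell+1}$ and $\pi\pi'=[\ell+1]$. Then $\pi(x^a\otimes x_n)=q^{\ell-a_n}x^{a+\epsilon_n}$, and the $x_1$-component of $\pi'(x^a)$ is $q^{a_1-\ell-1}[a_1]x^{a-\epsilon_1}$. By (F1), $G=q^2-q^{1-\ell}(q-q^{-1})\pi'\pi$. Hence
$$\langle G\rangle=gQ,\qquad g=-q^{2-\ell}(q-q^{-1}),$$
where $Q$ is $K_0^{-1}E_0$ acting on the last site with spectral parameter 1.

Set $B=B_N=g^{-1}\langle\mathcal B_N\rangle$ and $X=B_{N-1}\otimes K_0^{-1}$. Then (6) gives
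$$B=X+z_NQ+z_N^{-1}g^{-1}\langle JGJ^{-1}\rangle .$$
The degree-one part of this recursion is the coproduct of $K_0^{-1}E_0$. This proves (1).

For (2), let $\phi\in W^{\otimes N}$ be a lowest weight vector of type $V_\nu$, and let $A$ be $U$-linear. Then $A(\phi\otimes x_k)$ is a lowest weight vector of type $\nu+\epsilon_1$. Its $x_1$-component $\langle A\rangle\phi$ is killed by all $F_b$. So this component is zero or a lowest weight vector of type $\nu'=\nu+\epsilon_1-\epsilon_k$.

The operator $J$ acts on $\phi\otimes x_k$ by $q^{2\nu_1}$. It commutes with the isotypic projectors of $W^{\otimes N}$, and it acts on $V_{\nu'+\epsilon_k}\subset V_{\nu'}\otimes V$ by $q^{2(\nu_k-k)}$. Therefore
$$\langle JGJ^{-1}\rangle\phi=q^{2(\nu_k-\nu_1-k)}\langle G\rangle\phi .$$

Apply this successively to $\phi=B^j\psi$, for which $\nu_1-\nu_k=2j$. We obtain
$$B^{\ell+1}\psi=A_\ell(u_\ell)\cdots A_0(u_0)\psi,$$
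where
$$A_j(u)=X+q^{-2j}uQ,\qquad u_j=q^{2j}z_N+q^{-2j-2k}z_N^{-1}.$$
Since $XQ=q^{-2}QX$,
$$A_{j+1}(u')A_j(u)=X^2+q^{-2j-2}(u+u')QX+q^{-4j-2}uu'Q^2 .$$
This is symmetric in $u$ and $u'$, so the whole product is symmetric in $u_0,\dots,u_\ell$. The substitution $z_N\mapsto q^{-2h}/z_N$ exchanges $u_j$ and $u_{\ell-j}$. ∎

## 4. The minimal solution

A *solution* is a $W^{\otimes N}$-valued Laurent polynomial $\Phi$ satisfying
$$\Phi(s_iz)=\check R_i(z_i,z_{i+1})\Phi(z)\quad(1\le i<N),\qquad \Phi(1/z_1,z_2,\dots)=\Phi(z).\tag{7}$$
The algebra $U$ and the operator $B$ preserve solutions. By (1) and (7),
$$P_j\Phi\ \text{ is divisible by }\ \prod_{r=1}^j(z_i-q^{2r}z_{i+1}),\tag{8}$$
where $P_j$ acts on sites $i,i+1$. In particular,
$$e_i^r\Phi=0\quad\text{when } z_i=q^{2r}z_{i+1}.\tag{9}$$

**Lemma 3.** *A nonzero solution of weight $(\ell m,\dots,\ell m)+\beta$ has degree at least $d+\|\beta\|^2/(2\ell)$, where $\|\cdot\|$ is the Euclidean norm. The solutions of degree at most $d$ form a space of dimension at most one.*

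*Proof.* The top part of a solution satisfies the exchange relations in (7). It has no negative power of $z_1$, because inverting $z_1$ would then raise the degree. Since $\check R$ is regular and invertible when one argument is zero, it has no negative power of any $z_i$. So it suffices to prove both claims for homogeneous polynomials satisfying the exchange relations.

Fix a weight and a degree. Choose a basis of the space of such polynomials that is regular and linearly independent at $q=1$. At $q=1$, each basis vector becomes a polynomial $\varphi(z,x)$, where $x$ is an $N\times k$ matrix, of degree $\ell$ in each row of $x$. Permuting the $z_i$ and the rows together multiplies $\varphi$ by $\operatorname{sgn}^\ell$. By (8), $P_j\varphi$ is divisible by $(z_i-z_{i+1})^j$.

We use the restriction theorem of Khoroshkin, Nazarov and Vinberg [KNV, Theorem 2]:

> Let $M$ be a finite-dimensional module for a connected reductive group, with zero weight space $M^0$. A Weyl-equivariant polynomial map $\mathfrak t\to M^0$ extends to an equivariant polynomial map $\mathfrak g\to M$ if and only if, for every simple root $\alpha$ and every $j$, its spin-$j$ component for the corresponding $\mathfrak{sl}_2$ is divisible by $\alpha^j$.

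Apply this to $GL_N$ and the polynomials of degree $\ell N$ in $x$, twisted by a power of the determinant so that $M^0=W^{\otimes N}$. It shows that $\varphi$ is the restriction to $A=\operatorname{diag}(z)$ of an $SL_N$-invariant of a matrix $A$ and the columns $\eta_1,\dots,\eta_k$ of $x$.

By the first fundamental theorem [P], such invariants are generated by the traces of powers of $A$ and the determinants
$$\det(A^{a_1}\eta_{b_1},\dots,A^{a_N}\eta_{b_N}).$$
Each term of $\varphi$ contains exactly $\ell$ determinants. A nonzero determinant that uses $\eta_b$ exactly $m+\gamma_b$ times has degree in $A$ at least
$$\sum_b\binom{m+\gamma_b}2=k\binom m2+\frac{\|\gamma\|^2}2 .$$
The $\ell$ vectors $\gamma$ sum to $\beta$, so Cauchy–Schwarz gives the bound.

In degree $d$, the only possibility is a multiple of $D^\ell$, where $D=\det(z_i^ax_{ib})$ has columns indexed by $0\le a<m$ and $1\le b\le k$. ∎

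**Proposition 4.** *There is a solution $\Psi^{(m)}$ of degree $d$. It is a linear combination of products of $d$ factors $z_i^{\pm1}$. It is invariant, and $B^{\ell+1}\Psi^{(m)}=0$.*

*Proof.* First use $n=N$ colours. The invariant vector $\omega_N\in W^{\otimes N}$ is fixed by all $\check R_i$, so it is a constant solution. At $q=1$ it equals $\det(x_{ij})^\ell$.

At $q=1$, the operators $E_0,E_b,F_b$ generate the action of $\mathfrak{sl}_N[z]$. For $1\le a<m$ and $1\le b\le k$, the operator
$$\frac1{\ell!}\Big(\sum_iz_i^a\,x_{ib}\,\frac{\partial}{\partial x_{i,ak+b}}\Big)^\ell$$
replaces column $ak+b$ in $\det^\ell$ by $(z_i^ax_{ib})_i$. Together these operators turn $\det^\ell$ into $D^\ell\ne0$.

Hence some word in $E_0,E_b,F_b$, with exactly $d$ letters $E_0$, sends $\det^\ell$ to a nonzero vector of weight $((\ell m)^k,0^{N-k})$. Replace each $E_0$ by $B$ and apply the word to $\omega_N$ at generic $q$. By Lemma 2(1), the result is a solution of the stated form. Its degree-$d$ part is nonzero, because it is nonzero at $q=1$.

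This vector involves only the first $k$ colours. On such vectors $\check R$ restricts to the $k$-colour R-matrix. So we have a solution $\Psi^{(m)}$ for $n=k$.

Now work with $n=k$. The solutions $E_b\Psi^{(m)}$ and $F_b\Psi^{(m)}$ have degree at most $d$ and $\beta\ne0$, so they vanish by Lemma 3. The solution $B^{\ell+1}\Psi^{(m)}$ has degree at most $d+\ell+1$, while
$$\frac{\|\beta\|^2}{2\ell}=\frac{(\ell+1)^2}\ell>\ell+1 .$$
So it vanishes too. ∎

**Lemma 5 (wheel condition).** *Let $r_1,\dots,r_k\ge1$ with $\sum r_a<h$. Every solution vanishes when $z_{i+a}=q^{2r_a}z_{i+a+1}$ for $a=1,\dots,k$.*

*Proof.* Consider the action of $U_q(\mathfrak{gl}_{k+1})$ on these $k+1$ sites. The specialized vector has weight $\mu=(\ell^{k+1})$. By (9), it is killed by each $e_{i+a}^{r_a}$. Define $\nu$ by $\nu_{k+1}=0$ and $\nu_a-\nu_{a+1}=r_a-1$. Then $\nu_1\le\ell-1$.

By [PRV], the vectors of weight $\mu$ in $V_\lambda$ killed by all $e_a^{\nu_a-\nu_{a+1}+1}$ form a space whose dimension is the multiplicity of $V_{\nu+\mu}$ in $V_\nu\otimes V_\lambda$. This is the statement at $q=1$, and the kernel at generic $q$ is no larger.

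The skew diagram $(\nu+\mu)/\nu$ has $k+1$ boxes in column $\ell$. By (F4), $\lambda$ has at most $k$ rows. So the Littlewood–Richardson coefficient is zero. ∎

**Lemma 6 (recursion).** *The vector $\Psi^{(m+1)}(z,t,q^{-2}t,\dots,q^{2-2k}t)$ is a scalar function times $\Psi^{(m)}(z)\otimes\omega$.*

*Proof.* By (9), it is killed by $e_{N+1},\dots,e_{N+k-1}$. So it equals $\Phi(z,t)\otimes\omega$. Here $\Phi$ is a solution in $z$, of degree at most $d_{m+1}$ in $z$ by Proposition 4.

By Lemma 5, $\Phi$ vanishes at $z_N=q^{2r}t$ for $1\le r\le\ell$. By (7), it vanishes at $z_i=(q^{2r}t)^{\pm1}$ for every $i$. So it is divisible by
$$\prod_{i=1}^N\prod_{r=1}^\ell\big(z_i+z_i^{-1}-q^{2r}t-q^{-2r}t^{-1}\big).$$
The quotient is a solution of degree at most $d_{m+1}-\ell N=d_m$. Apply Lemma 3 to its coefficients in $t$. ∎

## 5. The sum rule

In Sections 5 and 6, $q=q_0$.

**Lemma 7.** *Let $\psi\ne0$ be a $W^{\otimes N}$-valued Laurent polynomial killed by $E_1,\dots,E_{k-1}$ and by $E_0^{\ell+1}$. Then its leading coefficient is a multiple of $\omega^{\otimes m}$.*

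*Proof.* For any number of sites and $0\le p<k$, let $\mathcal C(p)$ denote the conditions
$$E_b\psi=0\quad(b\ne p),\qquad E_p^{\ell+1}\psi=0,$$
with indices modulo $k$. Suppose $\psi\neq0$ satisfies $\mathcal C(p)$. Write $\psi=\sum_ax^a\otimes\psi_a$ and $\psi'=\psi_{\ell\epsilon_{p+1}}$.

For $b\ne p$, the equation $E_b\psi=0$ reads
$$z_1^{\delta_{b0}}[a_{b+1}+1]\,\psi_{a-\epsilon_b+\epsilon_{b+1}}+q^{a_b-a_{b+1}}E_b\psi_a=0,\tag{10}$$
where the first term is absent if $a_b=0$. Every $a$ is reached from $\ell\epsilon_{p+1}$ by moving boxes from colour $b$ to colour $b+1$, with $b\ne p$. Hence
$$\psi_a=z_1^{-(a_1+\dots+a_p)}\,w_a\psi' .\tag{11}$$
Here $w_a$ is a fixed constant multiple of a word in the $E_b$, acting on the remaining sites. It contains no $E_0$ when $a_1+\dots+a_p=0$.

Equation (10) also gives $E_b\psi'=0$ for $b\ne p,p+1$. Moving all $\ell$ boxes to colour $p+2$ gives $E_{p+1}^{\ell+1}\psi'=0$.

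Next expand $E_p^{\ell+1}\psi=0$ by the $q$-binomial theorem, and take the component $x_p^\ell$ on the first site. Using (11) and dividing by a monomial, we get
$$[\ell+1]!\,E_p\psi'+\sum_{j=1}^\ell z_1^{-j}w'_j\psi'=0,$$
with operators $w'_j$ independent of $z_1$. Since $\ell+1<h$, we have $[\ell+1]!\ne0$. So the coefficient $\chi$ of the highest power of $z_1$ in $\psi'$ satisfies $E_p\chi=0$. It therefore satisfies $\mathcal C(p+1)$.

By (11), the coefficient of the highest power of $z_1$ in $\psi$ is
$$\iota_p(\chi)=\sum_{a_1+\dots+a_p=0}x^a\otimes w_a\chi .$$
The map $\iota_p$ is injective and independent of $z$. By induction on the number of sites, the leading coefficient in the lemma is a multiple of $(\iota_0\cdots\iota_{k-1})^m(1)$.

The vector $\omega$ satisfies $\mathcal C(0)$, since it has only $\ell$ boxes of colour 1. Thus $\iota_0\cdots\iota_{k-1}(1)=\omega$. Finally, $\iota_p(\eta\otimes\phi)=\iota_p(\eta)\otimes\phi$ whenever $\phi$ is invariant. So $(\iota_0\cdots\iota_{k-1})^m(1)=\omega^{\otimes m}$. ∎

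Say that a function has the *wheel property* if it vanishes whenever $k+1$ of its variables are distinct and have the same $h$-th power.

**Lemma 8.** *Let $Z$ be a Laurent polynomial of degree at most $d$, unchanged by permutations and inversions of the variables, and with the wheel property. Then $Z$ is a multiple of $Z_1$.*

*Proof.* The function $z^h+z^{-h}$ is a monic polynomial of degree $h$ in $z+z^{-1}$. So $Z_1$ is a symmetric polynomial in the $y_i$, and its top part is $Z_0=s_Y$. It has the wheel property, because the $k+1$ rows concerned span a space of dimension at most $k$.

Suppose $Z\ne0$. Its top part is a symmetric polynomial with the wheel property. Let $F$ be this top part times $\prod_{i<j}(z_i-z_j)$. Then $F$ is antisymmetric and vanishes whenever $z_1^h=\dots=z_{k+1}^h$. Choose a monomial $z^\mu$ of $F$ with $\|\mu\|$ maximal.

Suppose that $k+1$ of its exponents, say $\mu_1,\dots,\mu_{k+1}$, differ pairwise by less than $h$. Substitute $z_i=\zeta_iz$ for $i\le k+1$, and take Fourier coefficients over the $h$-th roots of unity $\zeta_i$. This shows that the coefficients in $F$ of the monomials $z^{\mu+h\eta}$ sum to zero, where $\eta\in\mathbb Z^{k+1}\times\{0\}$ and $\sum\eta_i=0$.

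Let $\bar\mu$ be the midpoint of the range of these exponents, so that $|\mu_i-\bar\mu|<h/2$. For $\eta\ne0$,
$$\|\mu+h\eta\|^2-\|\mu\|^2=\sum_{i\le k+1}\big(h^2\eta_i^2+2h(\mu_i-\bar\mu)\eta_i\big)>0 .$$
So only $\eta=0$ contributes to the sum, which is a contradiction.

Therefore the ordered exponents $0\le\mu_{(0)}<\mu_{(1)}<\cdots$ satisfy $\mu_{(i+k)}\ge\mu_{(i)}+h$. This gives $\mu_{(ak+b)}\ge ah+b$ for $0\le b<k$. These lower bounds sum to $d+\binom N2$. Hence $Z$ has degree exactly $d$, and $F$ contains the monomial with exponents $ah+b$.

Subtract a multiple of $Z_1$ to remove that monomial. The same argument shows that the difference is zero. ∎

**Construction of $\Psi_0,\Psi_1$ and proof of (c).** Scale $\Psi^{(m)}$ so that it is integral and nonzero at $q_0$. Let $\Psi_1$ be its value there, and let $\Psi_0$ be the top part of $\Psi_1$. Then $\Psi_1$ takes values in $\mathcal H$, has degree at most $d$, satisfies (7), and is killed by $B^{\ell+1}$. As in Lemma 3, $\Psi_0$ is a polynomial.

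Taking top parts gives $E_0^{\ell+1}\Psi_0=0$. By Lemma 7, we may rescale so that the leading term of $\Psi_0$ is $z^\nu\omega^{\otimes m}$ for some $\nu$. The top part of $v(\Psi_1)$ then has leading term $z^\nu$.

By Lemma 1 and (7), $v(\Psi_1)$ is unchanged by permutations and inversions. It has the wheel property by Lemma 5, since any $k+1$ distinct numbers with the same $h$-th power can be ordered as in that lemma. By Lemma 8, it is a multiple of $Z_1$. Comparing leading terms gives
$$\nu=Y,\qquad v(\Psi_1)=Z_1,\qquad v(\Psi_0)=s_Y .$$
In particular, $\Psi_0$ has degree $d$.

**Proof of (d).** At generic $q$, divide the stated entry of the top part of $\Psi^{(m)}$ by the product in (d). By (1) and (7), the quotient is symmetric within each block of $m$ sites. Its only possible poles are at $z_i=q^{2r}z_j$ with $i<j$ and $r>0$. Symmetry excludes these. The quotient has degree zero, so it is a constant. This persists at $q_0$.

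To find the constant, sort the colour word $(1,\dots,k)^m$ into weakly decreasing order. This takes $\binom k2\binom{m+1}2$ adjacent transpositions, each replacing $b,b'$ by $b',b$ with $b<b'$. Carry the variables along using (7). Each R-matrix that occurs is $\check R(z_i,z_j)$ with $i<j$, so it acts on leading coefficients by $\hat\sigma$.

By (F1), the coefficient of $x_{b'}^\ell\otimes x_b^\ell$ in $\hat\sigma\phi$ is $(-q)^\ell$ times the coefficient of $x_b^\ell\otimes x_{b'}^\ell$ in $\phi$. Variables of the same colour keep their order, so the product in (d) has leading coefficient 1. This gives the stated constant.

**Coprimality.** By (d), an irreducible common factor of the entries of $\Psi_0$ would be some $z_i-q^{2r}z_j$. No such binomial divides $s_Y$, because $s_Y$ remains nonzero when any $k$ variables are set to zero. So the entries of $\Psi_0$ are coprime.

Let $g$ be the greatest common divisor of the entries of $\Psi_1$. Its top part divides $\Psi_0$, so it is a single monomial. In particular, $g$ is coprime to the denominators of $\check R$. By (7), permutations and inversions therefore preserve $g$ up to monomial factors.

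Multiply $g$ by a monomial, allowing half-integer exponents, so that its Newton polytope is invariant under signed permutations. Its top part is then a multiple of $(z_1\cdots z_N)^a$, with $a\ge0$. The Newton polytope of $Z_1/g$ is also invariant, so the top part of $Z_1/g$ has no negative exponents. Since $z_N$ does not divide $s_Y$, this forces $a=0$. Thus $g$ has degree zero and an invariant Newton polytope, so it is constant.

## 6. The eigenvector equation

We first show that $\Psi_1$ is also unchanged by $z_N\mapsto1/z_N$.

Consider the kernel of $B^{\ell+1}$ in $\mathcal H\otimes\mathbb C(z)$. Given a nonzero element, clear denominators and apply Lemma 7 to its top part. This shows that its entry on $(x_1^\ell\otimes\dots\otimes x_k^\ell)^{\otimes m}$ is nonzero. So the kernel is one-dimensional, spanned by $\Psi_1$.

Since $q^{2h}=1$, Lemma 2(2) shows that $\Psi_1(\dots,1/z_N)$ lies in this kernel. It is therefore a scalar function times $\Psi_1$. Applying $v$ and using (c) shows that the function is 1.

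Now define
$$\Xi(z;t_1,\dots,t_k)=(1\otimes\omega^*)\,\Psi_1^{(m+1)}(z,t_1,\dots,t_k).$$
It is symmetric in the $t_a$, because $\omega^*\check R_i=\omega^*$. It is unchanged by $t_k\mapsto1/t_k$, hence also by $t_1\mapsto1/t_1$.

Put $t_a=q^{2-2a}t$. The proportionality in Lemma 6 persists at $q_0$:
$$\Psi_1^{(m+1)}(z,t_1,\dots,t_k)=\gamma(z,t)\,\Psi_1(z)\otimes\omega .$$
Here $\gamma\ne0$. Indeed, applying $v$ to the left side gives a specialization of $Z_1$ in size $m+1$. Its part of degree $d_{m+1}$ in $(z,t)$ is a specialized Schur function that is nonzero at $t=0$.

By (7), the product of R-matrices in (2) moves $t_1$ to the left end, where it can be inverted, and moves it back. Using (4), we get
$$\gamma\,T_1(t)\Psi_1=\Xi(z;1/t_1,t_2,\dots,t_k)=\Xi(z;t_1,t_2,\dots,t_k)=\gamma\,\Psi_1 .$$
So $T_1(t)\Psi_1=\Psi_1$.

Multiply $t$ and all $z_i$ by a common factor tending to infinity. Then $T_1$ tends to $T_0$, so $T_0(t)\Psi_0=\Psi_0$. It remains to prove simplicity.

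## 7. Simplicity of the eigenvalue

Since $T_0$ is a limit of $T_1$, it suffices to treat $T_0$. We use the limit of widely separated parameters suggested in [Z], together with a first-order expansion in $t$.

**Step 1: constant operators.** Put $t=uz_j$ and let all ratios $z_{i+1}/z_i$ tend to zero. Then $\check R(z_i,t)$ tends to $\hat\sigma$ for $i<j$, and to $\hat\sigma^{-1}$ for $i>j$. The crossings with the sites $i<j$ cancel in (2).

For a module $M$, define $\Theta_M:\operatorname{End}W\to\operatorname{End}M$ by
$$\Theta_M(A)=\operatorname{tr}_q^W\big(\sigma_{M,W}^{-1}(A\otimes1_M)\,\sigma_{W,M}^{-1}\big).$$
Let $M$ consist of the last $N-j$ sites. Up to a unit, the limit of $T_0(uz_j)$ is the operator
$$(\mathrm{id}\otimes\Theta_M)\big(\hat\sigma^{-1}\check R(1,u)\big)$$
on site $j$ and $M$. By (1),
$$\hat\sigma^{-1}\check R(1,u)=\sum_s\prod_{r=1}^s\frac{1-q^{-2r}u}{1-q^{2r}u}\,P_s=1+(q-q^{-1})\,u\,fe+O(u^2).$$
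So the coefficient $D_j$ of $u$ in the limit is a unit times $(\mathrm{id}\otimes\Theta_M)(fe)$.

Suppose 1 has algebraic multiplicity $r$ for $T_0(t)$ on $\mathcal H$, at generic $z$ and $t$. The transfer matrices commute. So for any constants $c_j$, the operator $\sum_jc_j\,\partial_uT_0(uz_j)$ has eigenvalue 0 with multiplicity at least $r$. The same holds for its limit $\sum_jc_jD_j$.

At generic $q$, the invariant space has a basis indexed by paths $(\lambda^{(1)},\dots,\lambda^{(N)})$, where $\lambda^{(i)}$ is the highest weight carried by the last $i$ sites. The $D_j$ are diagonal in this basis, because $\Theta_M$ is natural in $M$ and Pieri's rule is multiplicity-free. They are integral matrices. So their eigenvalues are integral and specialize to their joint eigenvalues on $\mathcal H$.

The vector $\omega^{\otimes m}$ corresponds to the path
$$\lambda^{(sk+p)}=(\ell s)^k+(\ell^p),\qquad0\le p<k .$$
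Its eigenvalues vanish at $q_0$, because $vD_j=0$ there and $v(\omega^{\otimes m})=1$. It suffices to show that every other path has some eigenvalue that is nonzero at $q_0$. Generic constants $c_j$ then give $r=1$.

**Step 2: the first deviation.** Consider the first step at which a path differs from that of $\omega^{\otimes m}$. Full columns contribute only powers of $q$ below, so we remove them. The step then goes from $\lambda=(\ell^p)$, with $1\le p<k$, to $\lambda(p,a)$ with $a\ge1$, instead of to $\lambda(p,0)$. Put $M=V_\lambda$.

The module $V\otimes M$ has two summands, $V_{\lambda+\epsilon_1}$ and $V_{\lambda+\epsilon_{p+1}}$. So there are scalars $\alpha$ and $\kappa$ with
$$(\mathrm{id}\otimes\Theta_M)(\sigma^{-2}_{V,W})=C^W_{V\otimes M}=\alpha+\kappa\,\sigma^{-2}_{V,M}.\tag{12}$$

Closing the $V$-loop on the left gives, for every module $M'$,
$$C_{W\otimes M'}=(\Gamma\otimes\mathrm{id})(\sigma^{-2}_{V,M'}).$$
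Here $\Gamma:\operatorname{End}V\to\operatorname{End}W$ is a linear map independent of $M'$, and $\Gamma(1)$ is a scalar. Applying $\Gamma\otimes\mathrm{id}$ to (12) yields
$$(\mathrm{id}\otimes\Theta_M)(C_{W\otimes W})=\alpha\,\Gamma(1)+\kappa\,C_{W\otimes M}.$$

By (3) with $p=1$, the operator $C_{W\otimes W}$ is a scalar plus a unit times $fe$. Also, $\Theta_M(1)$ is a scalar. Hence the eigenvalues of the relevant $D_j$ on the two paths differ by a unit times
$$\kappa\,\big(C(\lambda(p,a))-C(\lambda(p,0))\big).$$
By (3), it remains to show that $\kappa$ is a unit.

**Step 3: computing $\kappa$.** Let $\mathsf h_r$ be the complete symmetric polynomial, and let $\xi$ be attached to $\lambda$ as in (F3). On $V_{\lambda+\epsilon_b}$, the operator $\sigma^{-2}$ acts by $q^{k-1}\xi_b$. The operator $C^W$ acts by $\mathsf h_\ell(\xi)$ with $\xi_b$ replaced by $q^{-2}\xi_b$. Subtract the cases $b=1$ and $b=p+1$ of (12), using the generating function of the $\mathsf h_r$. This gives
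$$\kappa=q^{1-k}(q^{-2}-1)\ \mathsf h_{\ell-1}\big(\xi_1,\dots,\xi_k,\ q^{-2}\xi_1,\ q^{-2}\xi_{p+1}\big).$$

Put $\zeta=q_0^2$, so that $\zeta^{-\ell}=\zeta^k$. At $q_0$, and up to a common nonzero factor, the arguments of $\mathsf h_{\ell-1}$ are
$$\zeta^p,\ \zeta^{p+1},\ \dots,\ \zeta^{p+k},$$
together with a second copy of $\zeta^k$. Let $\mathcal R$ be the set of the other $\ell-1$ roots of $y^h=1$. Then this value of $\mathsf h_{\ell-1}$ is
$$[y^{\ell-1}]\ \frac{\prod_{\rho\in\mathcal R}(1-\rho y)}{(1-y^h)(1-\zeta^ky)}=\prod_{\rho\in\mathcal R}(\zeta^k-\rho)\ne0 .$$
So $\kappa$ is a unit. This proves (a) and completes the proof of the theorem. ∎

**Scope.** The theorem concerns the eigenvector with eigenvalue 1. We do not prove that it minimizes the energy of the homogeneous chain. The conjecture of [Z] on its largest entry is not addressed.
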